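# A short proof of global existence and decay for the inhomogeneous Muskat problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Orán and Granero-Belinchón proved global existence and exponential decay of small Lipschitz solutions of the periodic Muskat problem with a permeability jump. We give a short proof. The jump acts as one mirror image of the interface, and the estimates then follow from the argument and modulus of one complex kernel. The proof needs a weaker hypothesis, allows every permeability contrast at every depth, and also gives uniqueness.

## 1. Introduction

### The equation

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Integrals are over $\mathbb T$ unless indicated, and $\langle\cdot\rangle$ denotes the mean. Two fluids with densities $\rho^->\rho^+$ are separated by the graph of $f(x,t)$. The permeability is $\kappa^+>0$ above the height $-h$ and $\kappa^->0$ below it. Put

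$$u=f+h,\qquad \varrho=\kappa^+(\rho^--\rho^+),\qquad K=\frac{\kappa^+-\kappa^-}{\kappa^++\kappa^-}\in(-1,1),$$

$$P_s(\beta)=\frac{\sinh s}{\cosh s-\cos\beta},\qquad Q_s(\beta)=\frac{\sin\beta}{\cosh s-\cos\beta},\qquad G_s(\beta)=2\arctan\frac{\tanh(s/2)}{\tan(\beta/2)}.$$

Then $\partial_sG=Q$, $\partial_\beta G=-P$ and $|G|\le\pi$. Also $|Q_s(\beta)|\le 2/|\beta|$ for $|\beta|\le\pi$. In divergence form, the contour equation of [BCG, AG] is

$$u_t=\frac1{4\pi}\partial_x\Big[\varrho\int G_{u(x)-u(x-\beta)}(\beta)\,d\beta+\int\log\big(\cosh u(x)-\cos(x-y)\big)\,\varpi(y)\,dy\Big],\tag{1}$$

where

$$\varpi(x)=\frac{\varrho K}{2\pi}\int P_{u(y)}(x-y)\,u'(y)\,dy .$$

As in [AG], a *weak solution* satisfies (1), with its initial datum, when tested against $C_c^\infty([0,T)\times\mathbb T)$.

### Previous results

The best result I know for Lipschitz data is due to Alonso-Orán and Granero-Belinchón, and I know of no proof other than theirs. Let $h>0$ and $0<f_0\in W^{1,\infty}$. Write $L=\|f_0'\|_\infty$, $\bar u=\langle u_0\rangle$ and $M_0=\max u_0$. After rearrangement, their hypotheses are

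$$q(\operatorname{osc}f_0)<1,\qquad q(O):=\frac{8|K|\cosh(O/2)\sinh(\bar u+O)}{\pi^2(\cosh\bar u-1)^3},\tag{H1}$$

$$1-\mathcal P(L)>\frac{2|K|L\cosh M_0}{(\cosh h-1)^2}+\frac{4|K|(L\sinh^2M_0+\sinh M_0)}{(\cosh h-1)^3},\tag{H2}$$

where $\mathcal P(L)=\big(1-\sinh^2\frac{\pi L}2\big)^{-2}-1+\pi L\cosh\pi L+\frac{\pi L}2\sinh\pi L$.

**Theorem A** [AG, Theorem 1.3]. *Assume (H1), (H2), and that $L$ is sufficiently small. Then there is a global weak solution $f$, lying in $L^\infty(0,T;W^{1,\infty})\cap L^2(0,T;H^{3/2})$ for all $T$, such that for some $\mu>0$*

$$\|f(t)\|_\infty\le\langle f_0\rangle+e^{-\mu t}\operatorname{osc}f_0,\qquad \|f_x(t)\|_\infty\le Le^{-\mu t}.$$

With a permeability jump, local solvability is proved in [BCG]. Global results are known for small $H^2$ data [GS] and for medium-size data in the Wiener class [PS]. For $K=0$ on the line, slope less than $1$ suffices for global existence [CCGS, C], which is better than our threshold in that case. For an impermeable bottom ($K=1$), Zlatoš [Z] proved a maximum principle for slopes at most $3/10$.

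### The result

**Theorem 1.** *Let $u_0=f_0+h\in W^{1,\infty}(\mathbb T)$, with $m=\min u_0>0$ and $L=\|u_0'\|_\infty$. Assume*

$$\gamma:=\cos(3\arctan L)-\frac{|K|}{\cosh^2m}>0,\tag{2}$$

*and put $\mu=\varrho\gamma/(2\pi^2)$. Then (1) has a continuous global weak solution*

$$u\in L^\infty(0,\infty;W^{1,\infty})\cap L^2(0,\infty;\dot H^{3/2})$$

*such that, for all $t\ge0$,*

$$\operatorname*{ess\,sup}_x w(x,t)\le e^{-\mu t}\operatorname*{ess\,sup}_x w(x,0)\quad\text{for } w=\pm(u-\langle u_0\rangle)\text{ and } w=\pm u_x .\tag{3}$$

*It is the only bounded weak solution with $|u_x|\le1/\sqrt3$ and $\inf u>0$. Moreover, (3) holds for every positive solution in $C([0,T];H^3)$ whose datum satisfies (2).*

Condition (2) forces $L<1/\sqrt3$. It holds at every depth once $L<\tan(\frac13\arccos|K|)$, whereas (H2) forces $K\to0$ as $h\to0$.

**Theorem 1 implies Theorem A.** Only (H2) is needed. It gives $\mathcal P(L)<1$, hence $\pi L\cosh\pi L<2$, hence $L<1/2$. Then $\sinh(\pi L/2)<1$, so

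$$\mathcal P(L)\ge\pi L\ge3\arctan L\ge1-\cos(3\arctan L).$$

Since $\sinh M_0\ge\cosh h-1$ and $m\ge h$, we obtain

$$\cos(3\arctan L)\ge1-\mathcal P(L)>\frac{4|K|}{(\cosh h-1)^2}\ge\frac{|K|}{\cosh^2m}.$$

This is (2). Then (3) gives $f\ge\min f_0>0$ and both bounds of Theorem A. ∎

The same computation recovers the slope estimate for smooth solutions, [AG, Theorem 1.2]. The height estimate [AG, Theorem 1.1] is not needed here, but the appendix proves it too.

The weak formulation printed in [AG] has $2\varrho$ in place of $\varrho$ in the first term of (1). Differentiating shows that (1) is the version that agrees with the contour equation. The printed version is (1) with parameters $(2\varrho,K/2)$, so Theorem 1 covers it as well.

### What is simpler

The proof in [AG] begins with a separate height theorem. It then differentiates the double integral in (1), expands the main kernel in a power series, and bounds the terms one by one. Existence uses the local theory of [BCG], energy estimates up to $H^3$, a five-term $H^1$ estimate, and Aubin–Lions compactness.

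Here there are three steps.

1. The double integral equals a single integral over the reflected interface.
2. One pointwise kernel inequality gives the decay of both height and slope, with no error terms.
3. One integration by parts shows that the equation is monotone in $L^2$ up to a multiple of the identity. This gives convergence of the approximations, uniqueness and the $H^{3/2}$ bound.

The method of images is classical, and for $K=1$ Lemma 2 gives the periodic form of the half-plane equation in [Z]. Following extrema in the Muskat problem goes back to [CG]. The arctangent flux and viscous regularization are used in [CCGS], and a positive kernel for the slope equation is used in [C]. We use no theorem about the Muskat problem, only textbook analysis.

From now on we rescale time so that $\varrho=4\pi$. Thus $\mu=2\gamma/\pi$.

## 2. The image and the kernel

**Lemma 2.** *For positive Lipschitz $u$, equation (1) is $u_t=\partial_xF(u)$, where*

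$$F(u)(x)=\int\big[G_{u(x)-u(x-\beta)}(\beta)+K\,G_{u(x)+u(x-\beta)}(\beta)\big]\,d\beta .$$

*Proof.* For $s>0$ we have the classical series, summed over $n\ge1$,

$$P_s=1+2\sum e^{-ns}\cos n\beta,\qquad G_s=G_\infty-2\sum\frac{e^{-ns}}n\sin n\beta,$$

$$\log(\cosh s-\cos\beta)=s-\log2-2\sum\frac{e^{-ns}}n\cos n\beta .$$

Here $G_\infty$ is odd in $\beta$. Let $c_n=\int e^{-n(u(y)+iy)}dy$. The function $e^{-n(u+iy)}(u'+i)$ is the derivative of a periodic function, so $\int e^{-n(u+iy)}u'\,dy=-ic_n$. Hence $\varpi(x)=\frac{\varrho K}\pi\operatorname{Im}\sum c_ne^{inx}$. The second integral in (1) therefore equals

$$-2\varrho K\operatorname{Im}\sum\frac{c_n}ne^{-nu(x)+inx}=\varrho K\int G_{u(x)+u(y)}(x-y)\,dy.\qquad∎$$

Set $z_\pm=x-y+i(u(x)\pm u(y))$ and

$$Q_\pm=Q_{u(x)\pm u(y)}(x-y)=\operatorname{Re}\cot\frac{z_\pm}2,\qquad k_\pm=-\partial_x\cot\frac{z_\pm}2=\frac{1+iu'(x)}{2\sin^2(z_\pm/2)} .$$

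The linearization of $F$ at $u$ is

$$A_uw(x)=\int\big[Q_-\,(w(x)-w(y))+KQ_+\,(w(x)+w(y))\big]\,dy .$$

Its integrand is bounded when $w$ is Lipschitz. Since $\partial_sG=Q$,

$$F(u)-F(v)=\int_0^1A_{v+\lambda(u-v)}(u-v)\,d\lambda,\qquad\text{and}\qquad \partial_xF(u)=A_uu'\ \text{ if }u\in C^2.\tag{4}$$

Fix $m>0$ and $L=\tan\theta$ with $0\le\theta\le\pi/6$, and define $\gamma$ as in (2). We work in the convex set

$$\mathcal U=\{u\in W^{1,\infty}:\ |u'|\le L,\ u\ge m\}.$$

Below, $\beta\in[-\pi,\pi]$ represents $x-y$.

**Lemma 3.** *For $u\in\mathcal U$ and $\beta\neq0$, wherever $u'(x)$ exists,*

$$\operatorname{Re}k_-\ge|k_-|\cos3\theta,\qquad |k_+|\le\frac{|k_-|}{\cosh^2m},\qquad \frac1{\beta^2}\le|k_-|\le\frac{\pi^2}{\beta^2},\qquad|k_+|\le\frac1{\sinh^2m}.$$

*In particular, if $\gamma>0$, then*

$$\operatorname{Re}(k_--\omega Kk_+)\ge\gamma/\pi^2\quad\text{for every }\omega\in\mathbb C\text{ with }|\omega|=1.\tag{5}$$

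*Proof.* Put $d=u(x)-u(y)$ and $s=u(x)+u(y)$. The number $\sin(z_-/2)$ is a real multiple of $1+i\tanh(d/2)/\tan(\beta/2)$. The last quotient has modulus at most $|d/\beta|\le L$. So $|\arg k_-|\le\theta+2\theta$, which is the first bound.

Next, $|k_\pm|=|1+iu'(x)|/D_\pm$, where $D_-=\cosh d-\cos\beta$ and $D_+=\cosh s-\cos\beta\ge D_-$. Adding $1+\cos\beta$ to numerator and denominator, and using $s/2\ge|d|/2+m$, gives the second bound:

$$\frac{D_-}{D_+}\le\frac{\cosh^2(d/2)}{\cosh^2(s/2)}\le\frac1{\cosh^2m}.$$

Finally, $|d|\le\pi/\sqrt3<2$ gives $\cosh d-1\le d^2\le\beta^2/3$. Hence $2\beta^2/\pi^2\le D_-\le\beta^2$. Together with $D_+\ge2\sinh^2m$ and $1\le|1+iu'|\le2$, this gives the remaining bounds. ∎

## 3. Maximum principle and monotonicity

**Lemma 4.** *Let $\gamma>0$, $u\in\mathcal U\cap C^{2,1/2}$ and $N=\partial_xF(u)$. Let $(w,\dot w)$ be one of the four pairs $\pm(u-\langle u\rangle,N)$, $\pm(u',N')$. Then $\dot w\le-\mu w$ at every maximum point of $w$.*

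*Proof.* We first note that if $v\in C^{1,1/2}$ and $v'(x)=0$, then

$$(A_uv)'(x)=-\operatorname{Re}\int\big[k_-\,(v(x)-v(y))+Kk_+\,(v(x)+v(y))\big]\,dy.\tag{6}$$

To justify differentiating the singular term, take its difference quotient with step $\eta$ and use $|v'(y)|\le C|y-x|^{1/2}$. The region $|y-x|\le2|\eta|$ contributes $O(|\eta|^{1/2})$. Elsewhere, the difference quotient of the integrand is $O(|y-x|^{-1/2})$, by the bounds on $Q_-$ and $k_-$. Dominated convergence gives (6). These bounds are uniform over $u\in\mathcal U\cap C^1$.

*Height.* Suppose $u'(x)=0$. The constant $c=u(x)$ lies in $\mathcal U$, and $F(c)=0$. Let $k_\pm^\lambda$ be the kernels of $c+\lambda(u-c)\in\mathcal U$. By (4), and by (6) applied to $u-c$,

$$N(x)=-\int_0^1\!\!\int\operatorname{Re}(k^\lambda_--Kk^\lambda_+)\,(u(x)-u(y))\,dy\,d\lambda.\tag{7}$$

*Slope.* Suppose $u''(x)=0$, and write $a=u'(x)$, $b=u'(y)$. The function $k_+(1-ib)=(1+ia)\,\partial_y\cot(z_+/2)$ has zero integral in $y$. Moreover,

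$$a+b=\frac{2a}{1-ia}(1-ib)-\omega(a-b),\qquad\omega=\frac{1+ia}{1-ia},\qquad|\omega|=1 .$$

So (4) and (6), applied to $u'$, give

$$N'(x)=-\int\operatorname{Re}(k_--\omega Kk_+)\,(u'(x)-u'(y))\,dy.\tag{8}$$

At a maximum point $x$ of $w$, formula (7) or (8) together with (5) yields

$$\dot w(x)\le-\frac\gamma{\pi^2}\int(w(x)-w(y))\,dy=-\mu w(x),$$

because $w$ has mean zero. ∎

Let $[w]^2=\iint(w(x)-w(y))^2\beta^{-2}\,dx\,dy$ be the squared Gagliardo seminorm of $H^{1/2}$. Put $C_m=8\pi/\sinh^2m$.

**Lemma 5.** *If $u,v\in\mathcal U$ and $w=u-v$, then*

$$-2\int(F(u)-F(v))\,w'\,dx\le-\cos3\theta\,[w]^2+C_m\|w\|_2^2 .$$

*Proof.* For any Lipschitz $w$ and any $u\in\mathcal U$, integration by parts in $x$ gives

$$\begin{aligned}-2\int w'A_uw\,dx&=-\iint\big[Q_-\,\partial_x(w(x)-w(y))^2+KQ_+\,\partial_x(w(x)+w(y))^2\big]\,dx\,dy\\&=-\operatorname{Re}\iint\big[k_-\,(w(x)-w(y))^2+Kk_+\,(w(x)+w(y))^2\big]\,dx\,dy.\end{aligned}$$

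There is no boundary term at $x=y$, because $Q_-\,(w(x)-w(y))^2=O(|x-y|)$. By Lemma 3, the result is at most $-\cos3\theta\,[w]^2+C_m\|w\|_2^2$. Now average along the segment from $v$ to $u$, using (4). ∎

## 4. Proof of Theorem 1

We construct the solution as a limit of solutions of

$$u_t=\partial_xF(u)+\varepsilon u_{xx}.\tag{9}$$

**Step 1: $F$ loses at most a quarter of a derivative.** We use the standard Moser estimates [BCD, §2.8]. Let $r>0$, let $g$ be smooth on a compact interval $I$, and let $a,b\in H^r(\mathbb T)$ take values in $I$. Then

$$\|g(a)\|_{H^r}\le C(1+\|a\|_{H^r}),$$

$$\|g(a)-g(b)\|_{H^r}\le C\|a-b\|_{H^r}+C(1+\|a\|_{H^r}+\|b\|_{H^r})\|a-b\|_\infty .$$

The constant depends only on $r$, $I$ and finitely many derivatives of $g$.

Let $s\in\{3,4\}$ and $a_\beta=(u-u(\cdot-\beta))/\beta$. Then $\|a_\beta\|_\infty\le\|u'\|_\infty$. Since $|1-e^{-in\beta}|\le2|n\beta|^{1/4}$, we also have

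$$\|a_\beta\|_{H^{s-1/4}}\le2|\beta|^{-3/4}\|u\|_{H^s}.$$

The first integrand of $F$ is $g_\beta(a_\beta)$, where $g_\beta(a)=G_{\beta a}(\beta)$ is smooth in $(\beta,a)\in[-\pi,\pi]\times\mathbb R$. The second integrand is a smooth function of $u+u(\cdot-\beta)\ge2\min u>0$, uniformly in $\beta$. Apply the Moser estimates and integrate in $\beta$ to get

$$\|F(u)\|_{H^{s-1/4}}\le C\big(\|u\|_{W^{1,\infty}},1/\min u\big)\,(1+\|u\|_{H^s}).\tag{10}$$

In the same way, $F:H^s\to H^{s-1/4}$ is Lipschitz on each set $\{\|u\|_{H^s}\le R,\ u\ge1/R\}$.

**Step 2: decay.** Let $u\in C([0,T];H^s)$ be a positive solution of (9) whose datum satisfies (2). Here $s=4$ if $\varepsilon>0$, and $s=3$ if $\varepsilon=0$. The mean of $u$ is conserved. By Step 1, $u_t\in C([0,T];H^{7/4})\subset C([0,T];C^1)$.

For each $w$ in (3), the function $W(t)=\max_xw(x,t)$ is therefore Lipschitz, and it is nonnegative. Suppose $W'(t)$ exists and $x$ is a maximum point at time $t$. Then $W'(t)=w_t(x,t)$, because $W-w(x,\cdot)$ has a minimum at $t$. The viscous term is nonpositive at $x$.

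Define the continuous functions $L(t)$, $m(t)$, $\gamma(t)$ from $u(t)$. As long as $\gamma(t)>0$, Lemma 4 gives

$$W'\le-\tfrac2\pi\gamma(t)\,W\quad\text{a.e.}$$

So $L(t)$ does not increase and $m(t)$ does not decrease, and hence $\gamma(t)\ge\gamma(0)$. By continuity this persists on all of $[0,T]$, and (3) follows. The case $\varepsilon=0$ is the last assertion of the theorem.

**Step 3: viscous solutions.** Let $\varepsilon>0$ and $u_0^\varepsilon=e^{\varepsilon\partial_x^2}u_0$. This smoothing preserves the mean and increases none of the four suprema in (3). The operator $\partial_xe^{\varepsilon t\partial_x^2}:H^{15/4}\to H^4$ has norm at most $C(\varepsilon t)^{-5/8}$. By Step 1, the contraction principle solves

$$u^\varepsilon(t)=e^{\varepsilon t\partial_x^2}u_0^\varepsilon+\int_0^t\partial_xe^{\varepsilon(t-\tau)\partial_x^2}F(u^\varepsilon(\tau))\,d\tau$$

in $C([0,T];H^4)$, with $u^\varepsilon>0$. The time $T$ depends only on $\varepsilon$ and on upper bounds for $\|u_0^\varepsilon\|_{H^4}$ and $1/\min u_0^\varepsilon$.

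By Step 2, $u^\varepsilon(t)$ stays in $\mathcal U$ and below $\max u_0$ for as long as it exists. So (10) gives

$$\|u^\varepsilon(t)\|_{H^4}\le\|u_0^\varepsilon\|_{H^4}+C_\varepsilon\int_0^t(t-\tau)^{-5/8}\big(1+\|u^\varepsilon(\tau)\|_{H^4}\big)\,d\tau .$$

Gronwall's lemma for integrable kernels excludes blow-up. Thus $u^\varepsilon$ is global, and it satisfies (3) with the rate and right-hand sides determined by $u_0$.

**Step 4: the limit.** For $w=u^\varepsilon-u^\delta$, Lemma 5 and the slope bound give

$$\frac d{dt}\|w\|_2^2\le C_m\|w\|_2^2+8\pi L^2(\varepsilon+\delta).$$

So $u^\varepsilon$ is Cauchy in $C([0,T];L^2)$ as $\varepsilon\to0$, for every $T$. By the uniform Lipschitz bound, it converges uniformly on $\mathbb T\times[0,T]$. The limit $u$ takes values in $\mathcal U$ and satisfies (3). Since $|G|\le\pi$, we have $F(u^\varepsilon)\to F(u)$ pointwise and boundedly. Hence $u$ is a weak solution.

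**Step 5: uniqueness and $H^{3/2}$.** Let $w$ be the difference of two bounded weak solutions with values in a set of the form $\mathcal U$. Then $w\in L^\infty_tH^1$ and $w_t\in L^\infty_tH^{-1}$, so we may test its equation with $w$. Lemma 5 gives

$$\frac d{dt}\|w\|_2^2+\cos3\theta\,[w]^2\le C_m\|w\|_2^2.\tag{11}$$

Taking $\theta=\pi/6$, and for $m$ a common positive lower bound, proves uniqueness.

Now take $\theta=\arctan L$, so that $\cos3\theta\ge\gamma$, and take $w=u(\cdot+\eta,t)-u(\cdot,t)$. By (3), $\|w(t)\|_2^2\le2\pi L^2\eta^2e^{-2\mu t}$. Integrate (11), divide by $\eta^2$, and let $\eta\to0$. Fatou's lemma gives

$$\gamma\int_0^\infty[u_x]^2\,dt\le2\pi L^2\Big(1+\frac{C_m}{2\mu}\Big).$$

Thus $u\in L^2(0,\infty;\dot H^{3/2})$, and Theorem 1 is proved. ∎

## Appendix. Smooth solutions of arbitrary slope

Nothing above uses this appendix. It recovers the remaining result of [AG], their Theorem 1.1, and shows that its hypothesis can often be dropped.

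**Proposition 6.** *Let $0<u\in C([0,T];H^3)$ solve (1). Assume that $K\ge0$, or that $\bar u\ge3/2$, or that (H1) holds. Then $\operatorname{osc}u(t)\le e^{-\nu t}\operatorname{osc}u_0$, where $\nu>0$ depends only on the parameters and the datum. In particular, $\max f(t)\le\langle f_0\rangle+e^{-\nu t}\operatorname{osc}f_0$.*

*Proof.* Suppose $u'(x)=0$. Integrating $\frac d{d\beta}G_{u(x)\pm u(x-\beta)}(\beta)$ over $(0,2\pi)$ gives

$$\int Q_-u'(y)\,dy=\int P_{u(x)-u(y)}\,dy,\qquad\int Q_+u'(y)\,dy=2\pi-\int P_{u(x)+u(y)}\,dy,$$

where each $P$ is evaluated at $x-y$. Since $\int P_{2u(x)}=2\pi$, formula (4) becomes

$$u_t(x)=-\int\big[P_{u(x)-u(y)}+K(P_{u(x)+u(y)}-P_{2u(x)})\big]\,dy.\tag{12}$$

Write $\tau_s=\tanh(s/2)$, which is concave and subadditive for $s\ge0$. The ratio $P_s/\tau_s=\frac{\cosh s+1}{\cosh s-\cos\beta}$ is at least $1$ and nonincreasing in $s>0$. The product $P_s\tau_s=\frac{\cosh s-1}{\cosh s-\cos\beta}$ is nondecreasing. Hence $P_{s+d}-P_s\le P_d$ for all $s,d>0$. For $0<d\le s$ we also get

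$$P_s-P_{s+d}\le\frac{P_d}{\tau_d}(\tau_{s+d}-\tau_s)\le\frac{P_d}{\cosh((s+d)/2)}.$$

Let $M$, $m$ and $O=M-m$ be the maximum, minimum and oscillation of $u(t)$. As in Step 2, (12) and these inequalities give, for a.e. $t$,

$$-\frac{M'}{2\pi}\ge(1-|K|)\langle\tau_{M-u}\rangle,\qquad\frac{m'}{2\pi}\ge(1-|K|)\langle\tau_{u-m}\rangle,$$

the second provided that $K\ge0$ or $O\le2m$. In these cases $-O'\ge2\pi(1-|K|)\tau_O$.

Otherwise $K<0$ and $O>2M/3$, and we use instead

$$-\frac{M'}{2\pi}\ge\Big(1-\frac{|K|}{\cosh M}\Big)\langle\tau_{M-u}\rangle,\qquad\frac{m'}{2\pi}\ge\langle\tau_{u-m}\rangle-|K|(1-\langle\tau_u\rangle).$$

Adding these and using concavity,

$$-\frac{O'}{2\pi}\ge\tau_O-|K|E,\qquad E=1-\frac{\bar u}M\tau_M+\frac{\tau_{M-\bar u}}{\cosh M}.$$

*Case $\bar u\ge3/2$.* The expression $E$ decreases in $\bar u$. From $M\cosh(M/2)\le\cosh M$ and $\cosh\frac34<\frac32$ we get $M\tau_{M-3/2}/\cosh M\le\frac32(\tau_M-\tau_{3/2})$. Therefore

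$$ME\le M-\tfrac32\tanh\tfrac34\le M-0.9\le M\tanh(M/3)\le M\tau_O .$$

The third inequality is $r/(e^r+1)\le0.3$ with $r=2M/3$, which follows from the tangent line to $e^r$ at $\log(10/3)$. So again $-O'\ge2\pi(1-|K|)\tau_O$.

*Case $\bar u<3/2$.* We have $E\le1+(M-\bar u)/2\le e^{2(M-\bar u)/3}$. Also $\sinh(\bar u+O)\ge e^{2(M-\bar u)/3}\sinh(5\bar u/3)$ and $O/2\ge\bar u/3$. By the definition of $q$,

$$\frac{|K|E}{\tau_O}\le q(O)\,\frac{\pi^2\sinh^6(\bar u/2)}{\sinh(\bar u/3)\sinh(5\bar u/3)}\le q(O).$$

Indeed, the last fraction has logarithmic derivative at least $(3-\frac12-\frac53)\coth(\bar u/2)>0$, and its value at $\bar u=3/2$ is below $0.97$. So $-O'\ge2\pi(1-q(O))\tau_O$.

Since $q$ is nondecreasing, a continuity argument shows that $O$ does not increase under any of the three hypotheses. Hence $O'\le-c\,\tau_O$ with a fixed $c>0$. Since $\tau_O/O$ is decreasing in $O$, exponential decay follows. ∎

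## References

- **[AG]** D. Alonso-Orán, R. Granero-Belinchón, *Global existence and decay of the inhomogeneous Muskat problem with Lipschitz initial data*, arXiv:2108.11111. Statements and numbering refer to this version.
- **[BCD]** H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
- **[BCG]** L. C. Berselli, D. Córdoba, R. Granero-Belinchón, *Local solvability and turning for the inhomogeneous Muskat problem*, Interfaces Free Bound. 16 (2014), 175–213.
- **[C]** S. Cameron, *Global well-posedness for the two-dimensional Muskat problem with slope less than 1*, Anal. PDE 12 (2019), 997–1022.
- **[CCGS]** P. Constantin, D. Córdoba, F. Gancedo, R. M. Strain, *On the global existence for the Muskat problem*, J. Eur. Math. Soc. 15 (2013), 201–227.
- **[CG]** D. Córdoba, F. Gancedo, *A maximum principle for the Muskat problem for fluids with different densities*, Comm. Math. Phys. 286 (2009), 681–696.
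- **[GS]** R. Granero-Belinchón, S. Shkoller, *Well-posedness and decay to equilibrium for the Muskat problem with discontinuous permeability*, Trans. Amer. Math. Soc. 372 (2019), 2255–2286.
- **[PS]** N. Patel, N. Shankar, *Global results for the inhomogeneous Muskat problem*, Interfaces Free Bound. 28 (2026), 367–397.
- **[Z]** A. Zlatoš, *The 2D Muskat problem II: Stable regime small data singularity on the half-plane*, arXiv:2401.14660.
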